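\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\Lsc}{\mathrm{Lsc}}
\newcommand{\Prim}{\mathrm{Prim}}
\newcommand{\Ped}{\mathrm{Ped}}
\newcommand{\dtop}{d_{\mathrm{top}}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}

\title[The Cuntz semigroup by general position]{On the Cuntz semigroup of approximately subhomogeneous $\mathrm{C}^*$-algebras: a proof by general position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Tikuisis and Toms which computes, from projections and traces, the Cuntz semigroup of a simple, separable, nonelementary, approximately subhomogeneous $\mathrm{C}^*$-algebra with slow dimension growth, unital or not. Thiel has recently made the approximation of ranks elementary, which leaves the comparison theorem for subhomogeneous algebras as the one long ingredient. We prove that theorem using a dimension count and Baire's theorem. We also recover the results of Tikuisis and Toms on exact algebras and on algebras with finitely many extreme traces.
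\end{abstract}

\maketitle

\section{Introduction}

Computing the Cuntz semigroup of a simple, stably finite $\mathrm{C}^*$-algebra means answering two questions: whether ranks govern the comparison of positive elements, and which ranks occur. Good answers to both are the input for the $\mathcal Z$-stability theorems of \cite{Winter,TikZ}. Tikuisis and Toms \cite[Corollary 7.2]{TT} answered both for simple, separable, nonelementary, approximately subhomogeneous algebras with slow dimension growth, showing that
\[
\Cu(A)\cong V(A)\amalg\Lsc(T(A),(0,\infty]).
\]
The purpose of this article is to give a short and complete proof of their theorem (Theorem \ref{Main} below).

The original proof imports a long argument for each question. For ranks it uses the construction in \cite[Theorem 3.4]{TomsRig}. Thiel \cite{Thiel} has since found a very short argument that works in every simple nonelementary algebra, and we use his idea. For comparison it uses \cite[Corollary 5.9]{TikReg}, which rests on Toms's theorem that a rank gap of half the topological dimension forces Cuntz subequivalence \cite[Section 4]{TomsComp}. Toms approximates positive elements by well-supported ones, applies Phillips's extension theorem for partial isometries \cite{Phillips} to obtain a relative comparison lemma with norm estimates, and then inducts along a recursive subhomogeneous decomposition.

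Our contribution is to remove all of these steps. The point is that $(a-\e)_+\precsim b$ as soon as
\[
(\e1-a)_++x^*bx
\]
is invertible for some $x$. Invertibility can be tested one irreducible representation at a time. Over a small compact piece of the spectrum, a dimension count shows that an open dense set of $x$ pass the test. Baire's theorem then gives one $x$ that passes everywhere. Since nothing is extended from one piece to the next, we never need to know how the pieces fit together, and a unit plays no role.

To our knowledge this proof of the comparison theorem is new, although its tools are not. The dimension count is the classical one behind stable rank computations for matrix-valued functions (see \cite{Rieffel}). Reducing a density statement to countably many pieces of the spectrum is in the spirit of the work of Brown and Pedersen on real and stable rank \cite{BrownPed,BrownCCR}. The passage to the inductive limit is a familiar compactness argument, and the final description of the semigroup follows \cite{BPT,ERS,TT}. We include proofs of these steps, and of Thiel's, so that only general background is quoted. Along the way we obtain the other two principal results of \cite{TT}, their Corollary 4.4 and Theorem 6.2.

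Sections \ref{Prelim} and \ref{Traces} set up notation and the space of traces. Section \ref{Ranks} treats ranks, including the case of finitely many extreme traces. The comparison theorem is in Section \ref{Generic}. In Section \ref{Computation} we compute the Cuntz semigroup assuming strict comparison, and in Section \ref{ASH} we verify this assumption under slow dimension growth.

\section{Preliminaries}\label{Prelim}

For $a,b\in(A\otimes\K)_+$, the relation $a\precsim b$ means that $a$ is a norm limit of elements $xbx^*$. Identifying mutually subequivalent elements gives the ordered semigroup $\Cu(A)$, with addition induced by direct sum. The Murray--von Neumann semigroup $V(A)$ carries its algebraic order. We write $T(A)$ for the cone of densely finite, lower semicontinuous traces. Traces are extended to $A\otimes\K$ using the unnormalized trace $\Tr$, and $d_\tau(a):=\lim_n\tau(a^{1/n})$.

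We use the following standard facts freely; see \cite[Section 2]{KR}, \cite{CEI} and \cite[Section 4]{ERS}.
\begin{enumerate}
\item We have $a\precsim b$ if $a\le b$, or if $a$ lies in the hereditary subalgebra generated by $b$. If $\|a-b\|<\e$ then $(a-\e)_+\precsim b$. On projections, $\precsim$ is Murray--von Neumann subequivalence.
\item Increasing sequences in $\Cu(A)$ have suprema, and $[a]=\sup_n[(a-1/n)_+]$. If the class of a projection lies below such a supremum, then it lies below some term.
\item Each $d_\tau$ defines a map $\Cu(A)\to[0,\infty]$ that preserves addition, order, and suprema of increasing sequences.
\end{enumerate}

Let $g_\e$ be the continuous function that is $0$ on $[0,\e]$, is $1$ on $[2\e,\infty)$, and is linear in between. If $a,a'$ are positive and $\|a-a'\|<\e$, then (1) gives
\begin{equation}\label{CuSandwich}
(a-3\e)_+\precsim(a'-2\e)_+\le \|a'\|\,g_\e(a'),\qquad g_\e(a')\precsim(a'-\e)_+\precsim a.
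\end{equation}
Since $1_{(2\e,\infty)}\le g_\e\le 1_{(\e,\infty)}$, it follows that
\begin{equation}\label{Sandwich}
d_\tau((a-3\e)_+)\le d_\tau((a'-2\e)_+)\le\tau(g_\e(a'))\le d_\tau(a).
\end{equation}

\section{The Pedersen ideal and traces}\label{Traces}

The Pedersen ideal $\Ped(B)$ is the smallest dense ideal of $B$. It contains $(x-\e)_+$ for all $x\in B_+$ and $\e>0$, and densely finite traces are finite on it \cite[Section 5.6]{Pedersen}.

\begin{lemma}\label{Bound}
If $e\in\Ped(B)_+$ is full in $B$, then there is a constant $C$ such that $d_\tau(e)\le C\tau(e)$ for all $\tau\in T(B)$.
\end{lemma}

\begin{proof}
The algebraic ideals generated by $(e-\delta)_+$ increase as $\delta\downarrow0$. Their union is a dense ideal, so it contains $e$. Thus $e=\sum_{i=1}^k y_i(e-\delta)_+z_i$ for some $\delta>0$ and $k$. It follows that $[e]\le k[(e-\delta)_+]$, whence $d_\tau(e)\le (k/\delta)\tau(e)$.
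\end{proof}

From now on, $A$ is simple and either separable or unital. Fix a nonzero $e\in\Ped(A)_+$, taking $e=1$ in Corollary \ref{Finite}, and put $D:=\overline{eAe}$. By Brown's stable isomorphism theorem \cite{BrownStable}, the inclusion $D\subseteq A$ induces isomorphisms on $\Cu$ and $V$, and restriction is a linear bijection $T(A)\to T(D)$. We therefore represent Cuntz classes by elements of $D\otimes\K$.

The restriction of $\tau\in T(A)$ to $D$ has norm $d_\tau(e)\le C\tau(e)<\infty$. So $T(A)$ is the cone of bounded traces on $D$. Nonzero traces are faithful by simplicity, and hence
\[
T:=\{\tau\in T(A):\tau(e)=1\}
\]
is a base for this cone. It is bounded and weak$^*$ closed in $D^*$, so it is compact, and it is metrizable when $A$ is separable. Its topology is the usual one of pointwise convergence on $\Ped(A)$. Indeed, each element of $\Ped(A)$ has the form $\sum y_iez_i$, and so has the same traces as $\sum e^{1/2}z_iy_ie^{1/2}\in D$.

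Suppose that $T\ne\emptyset$. Restriction to $T$ identifies $\Lsc(T(A),(0,\infty])$, the strictly positive lower semicontinuous linear functions on the cone, with
\[
L:=\{f\colon T\to(0,\infty]\mid f\text{ is affine and lower semicontinuous}\}.
\]
Inequalities between functions on $T$, strict or not, are meant at every point. The \emph{rank} of $a\in(D\otimes\K)_+$ is the affine function $\hat a(\tau):=d_\tau(a)$ on $T$. Applying \eqref{Sandwich} with $a'$ in matrix algebras over $D$ shows that each $(a-\e)_+$ has bounded rank, and that $\hat a$ is a supremum of continuous functions. Thus $\hat a\in L$ when $a\neq0$.

\begin{lemma}\label{Increasing}
If $T$ is metrizable, then each $f\in L$ is the supremum of a sequence $0<f_1<f_2<\cdots$ of continuous affine functions.
\end{lemma}

\begin{proof}
By \cite[Corollary I.1.4]{Alfsen}, $f$ is the supremum of an increasing net of continuous affine functions $f_\alpha$. By compactness these are eventually strictly positive. The open sets $\{(\tau,t):t<f_\alpha(\tau)\}$ cover the second countable space $\{(\tau,t):t<f(\tau)\}$, so countably many of them do. We can therefore extract an increasing sequence of strictly positive terms with supremum $f$. Multiply its $n$th term by $n/(n+1)$.
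\end{proof}

\section{Ranks, and algebras with finitely many extreme traces}\label{Ranks}

The next result and the idea of its proof are due to Thiel \cite[Section 2]{Thiel}. The separation step is a version of a result of Cuntz and Pedersen \cite{CP}.

\begin{prop}\label{Dense}
Suppose that $A$ is nonelementary and $T\neq\emptyset$. If $0\le f_0<f_1$ are continuous affine functions on $T$, then $f_0<\hat a<f_1$ for some positive matrix $a$ over $D$.
\end{prop}

\begin{proof}
Put $f:=(f_0+f_1)/2$, and choose $\eta>0$ with $f_1-f_0>4\eta$. The algebra $D$ has an infinite-dimensional irreducible representation. So Glimm's lemma \cite[Proposition 3.10]{RR} gives a nonzero $*$-homomorphism $C_0((0,1])\otimes M_n\to D$ for every $n$. In particular, there is a nonzero $h\in D_+$ with $n\hat h\le\hat e\le C$. Taking $n$ large, we have $\hat h<\eta$.

We claim that there is $c\in(\overline{hDh})_+$ with $|\tau(c)-f(\tau)|<\eta$ for all $\tau\in T$. If not, the Hahn--Banach theorem gives a bounded functional on the continuous affine functions that is negative at $f$ and nonnegative at every function $\tau\mapsto\tau(c)$. Writing it as a signed measure and taking barycentres, we see that it has the form $g\mapsto\lambda g(\tau_1)-\mu g(\tau_2)$, with $\lambda,\mu\ge0$ and $\tau_1,\tau_2\in T$. The tracial functional $\lambda\tau_1-\mu\tau_2$ on $D$ is nonnegative at $h^{1/2}xx^*h^{1/2}$, and hence at $x^*hx$, for every $x\in D$. Sums of elements $x^*hx$ are dense in $D_+$ by simplicity. So this functional equals $\nu\tau_3$ for some $\nu\ge0$ and $\tau_3\in T$. But then $\lambda f(\tau_1)-\mu f(\tau_2)=\nu f(\tau_3)\ge0$, a contradiction.

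Now take an integer $N\ge\|c\|$ and set $a:=\bigoplus_{j=0}^N(c-j)_+$. For $0<t\le N$ we have $\sum_{j=0}^N1_{(j,\infty)}(t)=\lceil t\rceil\in[t,t+1]$. Integrating against the spectral measure of $c$ with respect to $\tau\in T$ gives
\[
\tau(c)\le d_\tau(a)\le\tau(c)+d_\tau(c)<\tau(c)+\eta.
\]
Hence $|\hat a-f|<2\eta$.
\end{proof}

\begin{cor}[{\cite[Corollary 4.4]{TT}}]\label{Finite}
Let $A$ be unital, simple and nonelementary, with a nonempty finite set of extreme tracial states. Then every $f\in L$ is a rank.
\end{cor}

\begin{proof}
Here $T$ is finite-dimensional, so it is metrizable and real-valued affine functions on it are continuous. Take $(f_n)$ as in Lemma \ref{Increasing}. We choose $a_n$ inductively so that $f_n<\hat a_1+\dots+\hat a_n<f_{n+1}$. To do so, apply Proposition \ref{Dense} to $f_n-s$ and $f_{n+1}-s$, where $s=\hat a_1+\dots+\hat a_{n-1}$. After scaling so that $\|a_n\|\to0$, the element $\bigoplus_na_n$ has rank $f$.
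\end{proof}

\section{Comparison by general position}\label{Generic}

Let $B$ be a separable subhomogeneous $\mathrm{C}^*$-algebra, and let $\Prim_n(B)$ be the space of kernels of its $n$-dimensional irreducible representations. This space is second countable, locally compact and Hausdorff. It is the spectrum of a subquotient of $B$, which consists of the sections vanishing at infinity of a locally trivial $M_n$-bundle (\cite[Section 3.6]{Dixmier}, \cite[Theorem 3.2]{Fell}). We need only the following consequence. For every sufficiently small compact neighbourhood $K$ of a point of $\Prim_n(B)$, there is a surjective $*$-homomorphism
\begin{equation}\label{Chart}
B\to C(K,M_n),\qquad x\mapsto x(\cdot),
\end{equation}
such that $x\mapsto x(t)$ has kernel $t$ for each $t\in K$.

For an $n$-dimensional irreducible representation $\pi$, let $\dtop(\pi)$ be the covering dimension of $\Prim_n(B)$. This number does not change when $B$ and $\pi$ are amplified to matrices.

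\begin{lemma}\label{Count}
Let $1\le r\le s$, and let $K$ be a compact metrizable space of dimension $d\le2(s-r)+1$. The functions in $C(K,M_{s\times r})$ that are injective at every point form a dense open set.
\end{lemma}

\begin{proof}
Openness is clear. Let $Z\subseteq M_{s\times r}$ be the set of noninjective matrices. In such a matrix, one column is a linear combination of the other $r-1$. So $Z$ is a union of $r$ polynomial images of $\C^{(s+1)(r-1)}$.

Any function in $C(K,M_{s\times r})$ can be approximated by one of the form $F=\sum_i\varphi_iF_i$. Here the $F_i$ are constant matrices, and $(\varphi_i)$ is a finite partition of unity with at most $d+1$ terms nonzero at each point. Then $F(K)$ lies in finitely many real affine subspaces of dimension at most $d$. Hence the set of differences $F(K)-Z$ is covered by finitely many polynomial images of a real vector space of dimension
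\[
d+2(s+1)(r-1)<2sr=\dim_{\mathbb R}M_{s\times r}.
\]
It therefore has measure zero. So there are arbitrarily small matrices $w$ outside it, and for these $F-w$ is injective at every point.
\end{proof}

For recursive subhomogeneous algebras, the following is the theorem of Toms \cite{TomsComp} discussed in the introduction.

\begin{thm}\label{Gap}
Let $B$ be separable and subhomogeneous, and let $a,b\in B_+$. Suppose that
\[
\rank\pi(a)+\frac{\dtop(\pi)-1}{2}\le\rank\pi(b)
\]
for every irreducible representation $\pi$ with $\pi(a)\ne0$. Then $a\precsim b$.
\end{thm}

\begin{proof}
Fix $\e>0$. In the algebra $B^+$ obtained by adjoining a new unit, put $y:=(\e1-a)_+$ and $a_\e:=(a-\e)_+$. It suffices to find $x\in B$ such that $y+x^*bx$ is invertible. For then $y+x^*bx\ge\delta1$ for some $\delta>0$, and since $ya_\e=0$,
\[
\delta a_\e^2\le a_\e x^*bxa_\e\precsim b.
\]

Say that $x$ is \emph{good} at $\ker\pi\in\Prim(B)$ if $\pi(bx)$ is injective on the null space of $\pi(y)$. In that case the positive matrix $\pi(y+x^*bx)$ has no null vector, so it is invertible. The one remaining irreducible representation of $B^+$ sends $y+x^*bx$ to $\e$. We therefore need only find an $x$ that is good at every point of $\Prim(B)$.

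We claim that each $t_0\in\Prim_n(B)$ has a neighbourhood $K$ in $\Prim_n(B)$ such that all $x$ in some dense open subset of $B$ are good throughout $K$. Countably many such neighbourhoods cover $\Prim(B)$, so Baire's theorem will then finish the proof.

Take $K$ as in \eqref{Chart}, and set $r:=\dim\ker y(t_0)$ and $s:=\rank b(t_0)$. If $r=0$, then $y(t)$ is invertible near $t_0$, and every $x$ is good there. Otherwise $1\le r\le\rank a(t_0)$, so the hypothesis gives $\dim K\le2(s-r)+1$, and in particular $r\le s$.

Let $P\colon\C^r\to\C^n$ be an isometry onto $\ker y(t_0)$, and let $Q\colon\C^s\to\C^n$ be an isometry onto the range of $b(t_0)$. The matrices $y(t)+PP^*$ and $Q^*b(t)Q$ are invertible at $t_0$. After shrinking $K$, they are invertible throughout $K$. Define
\[
\rho\colon B\to C(K,M_{s\times r}),\qquad
\rho(x)(t):=Q^*b(t)\,x(t)\,(y(t)+PP^*)^{-1}P.
\]
The factor to the left of $x(t)$ has the continuous right inverse $Q(Q^*b(t)Q)^{-1}$. The factor to the right has the continuous left inverse $P^*(y(t)+PP^*)$. Since \eqref{Chart} is surjective, $\rho$ is a bounded linear surjection, and hence an open map. By Lemma \ref{Count}, the $x$ for which $\rho(x)$ is everywhere injective form a dense open subset of $B$.

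Every such $x$ is good at each $t\in K$. Indeed, suppose that $y(t)\xi=0$ and $b(t)x(t)\xi=0$. The first equation gives $\xi=(y(t)+PP^*)^{-1}PP^*\xi$, and the second then gives $\rho(x)(t)P^*\xi=0$. Hence $P^*\xi=0$, and so $\xi=0$.
\end{proof}

\section{The Cuntz semigroup under strict comparison}\label{Computation}

We return to the setting of Section \ref{Traces}, with $T\ne\emptyset$. We say that $A$ has \emph{strict comparison} if $\hat a<\hat b$ implies $a\precsim b$.

The set $V(A)\amalg L$ is an ordered semigroup as follows. Each part keeps its own addition and order. For a projection $p$ and $f\in L$,
\[
[p]+f:=\hat p+f,\qquad [p]\le f\iff\hat p<f,\qquad f\le[p]\iff f\le\hat p.
\]

\begin{thm}\label{Compute}
Let $A$ be simple, separable and nonelementary, with $T\neq\emptyset$ and strict comparison. Then there is an isomorphism of ordered semigroups
\[
\Phi\colon\Cu(A)\to V(A)\amalg L
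\]
which sends the class of a projection to its class in $V(A)$, and every other class $[a]$ to $\hat a$.
\end{thm}

\begin{proof}
Call $a$ \emph{soft} if $0$ is an accumulation point of its spectrum. An element that is not soft is Cuntz equivalent to its support projection. If $a$ is soft and $\e>0$, then $\mathrm C^*(a)$ contains a nonzero positive element orthogonal to $(a-\e)_+$. Since traces in $T$ are faithful and $(a-\e)_+$ has finite rank,
\begin{equation}\label{Strict}
d_\tau((a-\e)_+)<d_\tau(a)\qquad(\tau\in T).
\end{equation}
Let $a$ be soft, let $b$ be any positive element, and let $p$ be a projection. Then
\[
a\precsim b\iff\hat a\le\hat b,\qquad\qquad p\precsim a\iff\hat p<\hat a.
\]
For the first equivalence, if $\hat a\le\hat b$ then \eqref{Strict} and strict comparison give $(a-\e)_+\precsim b$ for all $\e>0$. For the second, if $p\precsim a$ then $p\precsim(a-\e)_+$ for some $\e>0$, and \eqref{Strict} applies. The other two implications are immediate. In particular, no soft element is equivalent to a projection.

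Cuntz equivalent projections $p$ and $q$ are Murray--von Neumann equivalent. Indeed, $p$ is equivalent to some $p'\le q$, and $q-p'$ has trace zero. Altogether, $\Phi$ is a well-defined order embedding. It is additive because $a\oplus b$ is soft whenever $a$ is.

Given $f\in L$, take $(f_n)$ as in Lemma \ref{Increasing}. Use Proposition \ref{Dense} to choose $a_n$ with $f_n<\hat a_n<f_{n+1}$. By strict comparison the classes $[a_n]$ increase, and their supremum $[a]$ has rank $f$. If $[a]$ were the class of a projection, it would lie below some $[a_n]$, which is impossible because $\hat a_n<f$. So $\Phi([a])=f$, and $\Phi$ is surjective.
\end{proof}

The following corollary is not needed for the main theorem. Recall that $\Cu(A)$ is \emph{almost unperforated} if $(k+1)x\le ky$ for some $k\ge1$ implies $x\le y$.

\begin{cor}[{cf.\ \cite[Theorem 6.2]{TT}}]\label{Exact}
Let $A$ be simple, separable, exact and nonelementary, with $T\ne\emptyset$. If $\Cu(A)$ is almost unperforated, then $\Phi$ is an isomorphism.
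\end{cor}

\begin{proof}
By \cite[Proposition 6.2]{ERS}, almost unperforation gives $x\le y$ whenever $x\le\sup_n ny$ and $\lambda(x)<1$ for every functional $\lambda$ on $\Cu(A)$ with $\lambda(y)=1$. By exactness, these functionals have the form $d_\tau$ for lower semicontinuous traces $\tau$ (\cite[Proposition 4.2]{ERS}, \cite{Haagerup,BK}).

Suppose that $\hat a<\hat b$. Then $b\neq 0$, so $[a]\le\sup_n n[b]$ by simplicity. A trace with $d_\tau(b)=1$ is densely finite, again by simplicity, and so it is a positive multiple of an element of $T$. Thus $d_\tau(a)<1$ for every such trace, and $a\precsim b$. Now apply Theorem \ref{Compute}.
\end{proof}

\begin{remark*}
Theorem 6.2 of \cite{TT} assumes that ranks are uniformly dense. This excludes elementary algebras and, as Thiel showed, is otherwise automatic. We have also made explicit some hypotheses that are tacit in \cite{TT}. Separability is invoked there in the proof of Proposition 4.1. A nonzero trace is needed in Corollary \ref{Exact} to exclude purely infinite algebras, and matrix algebras must be excluded from Corollary \ref{Finite}.
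\end{remark*}

\section{Approximately subhomogeneous algebras with slow dimension growth}\label{ASH}

We take \emph{slow dimension growth} \cite[Section 5]{TikReg} in the form in which it is used in \cite[Sections 5 and 7]{TT}. The simple separable algebra $A$ is the closure of an increasing union of subhomogeneous algebras $A_j$. There is a nonzero $e\in\Ped(A_1)_+$, full in every $A_j$, such that
\[
R_j:=\sup_\pi\frac{\dtop(\pi)}{\rank\pi(e)}\longrightarrow0,
\]
where $\pi$ ranges over the irreducible representations of $A_j$. The choice of $e$ does not matter: if $N$ bounds the dimensions of the irreducible representations of $A_1$, then $\rank\pi(x)\le N\rank\pi(e)$ for all $x\in A_1$. Since $\Ped(A_1)\subseteq\Ped(A)$, we may use this $e$ to define $D$ and $T$.

\begin{prop}\label{SDG}
If $A$ has slow dimension growth, then $T\ne\emptyset$ and $A$ has strict comparison.
\end{prop}

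\begin{proof}
The algebras $D_j:=\overline{eA_je}$ increase and have dense union in $D$. Lemma \ref{Bound}, applied to $A_1$, gives a constant $C_1$ such that
\begin{equation}\label{RankTrace}
\rank\pi(e)\le C_1\Tr\pi(e)
\end{equation}
for every irreducible representation $\pi$ of every $A_j$. So $\sigma_\pi:=(\Tr\circ\pi)/\Tr\pi(e)$ restricts to a trace of norm at most $C_1$ on $D_j$. Extend this restriction to a functional on $D$ of the same norm. As $j\to\infty$, any sequence of these functionals has a weak$^*$ cluster point. Such a point is positive and tracial on $\bigcup_jD_j$ and takes the value $1$ at $e$, so it belongs to $T$. In particular, $T\ne\emptyset$.

Let $a,b\in(D\otimes\K)_+$ satisfy $\hat a<\hat b$, and let $\e>0$. Choose a positive $a'\in\bigcup_{i,k}M_k(D_i)$ with $\|a-a'\|<\e$, and put $u:=g_\e(a')$. By \eqref{Sandwich}, $\tau(u)<d_\tau(b)$ on $T$. The ranks of $(b-3\delta)_+$ are lower semicontinuous and increase to $\hat b$ as $\delta\downarrow0$. By compactness, there is $\delta>0$ such that $\tau(u)<d_\tau((b-3\delta)_+)$ on $T$.

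Choose a positive $b'\in\bigcup_{i,k}M_k(D_i)$ with $\|b-b'\|<\delta$, and put $v:=g_\delta(b')$. By \eqref{CuSandwich} and \eqref{Sandwich}, we have $v\precsim b$ and $\tau(u)<\tau(v)$ on $T$. Fix $\eta>0$ with $\tau(v-u)>\eta$ on $T$, and fix $i,k$ with $a',b'\in M_k(D_i)$.

For all large $j$, every irreducible representation $\pi$ of $A_j$ satisfies $\sigma_\pi(v-u)\ge\eta$. Otherwise, a cluster point as in the first paragraph would give $\tau\in T$ with $\tau(v-u)\le\eta$. Take such a $j\ge i$ for which also $C_1R_j\le\eta$. Then $\dtop(\pi)\le\eta\Tr\pi(e)$ by \eqref{RankTrace}. Amplifying $\pi$ to $M_k(A_j)$, we obtain
\[
\rank\pi((a'-2\e)_+)+\dtop(\pi)\le\Tr\pi(u)+\eta\Tr\pi(e)\le\Tr\pi(v)\le\rank\pi(v).
\]
Theorem \ref{Gap}, applied in $M_k(A_j)$, and \eqref{CuSandwich} now give
\[
(a-3\e)_+\precsim(a'-2\e)_+\precsim v\precsim b.
\]
Since $\e$ was arbitrary, $a\precsim b$.
\end{proof}

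\begin{thm}[{\cite[Corollary 7.2]{TT}}]\label{Main}
Let $A$ be a simple, separable, nonelementary, approximately subhomogeneous $\mathrm{C}^*$-algebra with slow dimension growth, not necessarily unital. Then
\[
\Cu(A)\cong V(A)\amalg\Lsc(T(A),(0,\infty])
\]
as ordered semigroups. The isomorphism sends the class of a projection to its class in $V(A)$, and every other class $[a]$ to the function $\tau\mapsto d_\tau(a)$. In particular, every function in $\Lsc(T(A),(0,\infty])$ is the rank of a positive element of $A\otimes\K$.
\end{thm}

\begin{proof}
Combine Proposition \ref{SDG} with Theorem \ref{Compute}.
\end{proof}

\end{document}
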